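# Efficient Conformal Prediction Regions That Compete with Every Box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct prediction regions for an arbitrary distribution on $\mathbb R^d$ that are computable in polynomial time and compete in volume with the best axis-parallel box. The conformity measure is a new density estimate. Without any assumption on the distribution, it dominates each member of a large class of product densities, up to a constant factor and outside a set of small probability. The resulting conformal region has finite sample validity. If the competing box must have extra coverage $\gamma$, the volume ratio is $e^{O(1/\gamma)}$ in every dimension, and the running time is polynomial in $d$ and $1/\gamma$. A refinement, polynomial for each fixed $\gamma$, has ratio one. The best previous polynomial time ratio that we know of is $2^d$, and it applies only to cubes.

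## 1. Introduction

### 1.1. Prediction regions and minimum volume boxes

Let $Y_1,\dots,Y_n$ be independent draws from an unknown distribution $P$ on $\mathbb R^d$, and let $0<\alpha<1$. We seek a set $C_n$, computed from the data, that contains a further draw with prescribed probability:

$$\mathbb P(Y_{n+1}\in C_n)\ge 1-\alpha. \tag{1.1}$$

The classical shape for such a set is a *box*, that is, a product of $d$ bounded intervals (Wald, 1943). Tolerance limits for several measurements and simultaneous bands for a trajectory both have this form.

The smallest box with a given coverage can be learned from polynomially many observations, because boxes have VC dimension $2d$. The difficulty is computational: exhaustive search takes time $n^{O(d)}$. Gao, Shan, Srinivas and Vijayaraghavan (2025a) posed the general problem of competing in polynomial time with a given class of sets, for arbitrary $P$ and with any shape allowed as output. They obtained guarantees for Euclidean balls and later (2025b) for well-conditioned ellipsoids. As far as we know, the problem has remained open for boxes. We solve it here.

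### 1.2. Validity and efficiency

#### 1.2.1. Validity

A procedure has *finite sample validity* if (1.1) holds for every $P$ and $n$. We also bound the realized coverage $P(C_n)$ with high probability.

#### 1.2.2. Efficiency

Let $\mu$ be Lebesgue measure and put
$$b(\beta)=\inf\{\mu(B): B\text{ is a box},\ P(B)\ge\beta\}.$$
Following Gao et al. (2025a), we compare $\mu(C_n)$ with $b(1-\alpha+\gamma)$, where $\gamma\in(0,1/2)$ is a slack parameter.

Our results hold for a stronger benchmark. Let $\mathcal P$ consist of the densities $p(y)=\prod_{j=1}^d p_j(y_j)$ in which each $p_j$ is unimodal and has all its positive values within a factor $e^d$ of each other. Define
$$v(\beta)=\inf\{1/t:\ t>0,\ p\in\mathcal P,\ P(p(Y)\ge t)\ge\beta\}.$$
The uniform density on a box belongs to $\mathcal P$, and a degenerate box can be enlarged slightly. Hence $v(\beta)\le b(\beta)$.

#### 1.2.3. Computation

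We count arithmetic operations and treat three standard numerical tasks as exact. They are eigendecomposition, the strongly concave maximization (3.1), and, in Section 4 only, one semidefinite program. Each can be solved to any accuracy in polynomial time; see also the remark in Section 7.4.

### 1.3. This paper

Throughout, $C$ denotes a universal constant and $\delta\in(0,1)$. We construct two regions with the following properties, for every $P$.

1. Both have finite sample validity.
2. The first is computed in time polynomial in $n$, $d$ and $1/\gamma$. If $n\ge(d/\gamma)^C\log(2/\delta)$, then with probability at least $1-\delta$,
$$\mu(C_n)\le e^{C/\gamma}\,b(1-\alpha+\gamma).$$
3. The second is computed in time $\mathrm{poly}(n)\,(d/\gamma)^{C/\gamma}$. If $n\ge(d/\gamma)^{C/\gamma}\log(2/\delta)$, then with probability at least $1-\delta$,
$$\mu(C_n)\le b(1-\alpha+\gamma).$$

Both bounds hold with $v$ in place of $b$. There is no restriction on the side lengths of the competing box. The regions themselves are not boxes.

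The approach comes from Lei, Robins and Wasserman (2011). They rank observations by an estimated density, obtain validity from exchangeability, and obtain efficiency by sandwiching the conformal region between level sets of the estimate. Their kernel estimate must be close to the true density, which requires smoothness and a sample size exponential in $d$.

We keep their scheme and ask for less from the estimate. It must integrate to at most one, and at most points it must not fall far below any given $p\in\mathcal P$. The sandwich turns this one-sided property into a volume bound. Our main work is to achieve the property in polynomial time.

### 1.4. Related work

Conformal prediction is due to Vovk, Gammerman and Shafer (2005). We use the split form of Papadopoulos et al. (2002). Ohn (2026) gives a recent minimax theory for conformal highest-density sets. Di Bucchianico, Einmahl and Mushkudiani (2001) and Scott and Nowak (2006) study the statistical behavior of volume minimization over a class of sets.

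The closest results are those of Gao et al. (2025a,b). For Euclidean balls they obtain the volume ratio $\exp(d^{1/2+o(1)})$. For ellipsoids with condition number $\kappa_0$ they obtain $(4\kappa_0)^{O(\eta d)}$ with miscoverage $O(\alpha/\eta)$. For cubes, they note that centering at a data point loses a factor 2 in side length, or $2^d$ in volume. They also note that improving the factor 2 is NP-hard when the output must be a cube and there is no slack. Enclosing a cube in a ball or ellipsoid costs a factor exponential in $d$, so their algorithms do not give a subexponential ratio for boxes.

Several of our tools have well-known sources.

- The score is a penalized form of the maximized likelihood of Shtarkov (1987); see Mourtada (2023) for Gaussian location models. We bound its total mass by the pointwise inequality for entire functions of Bargmann (1961). Complex Gaussian averages of products of linear forms also appear in Anari et al. (2017).
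- The penalty is fitted by online gradient ascent (Zinkevich, 2003), with a normalization like that of Tyler (1987). Regret bounds are used in robust estimation by Hopkins, Li and Zhang (2020).
- Alternating between halving a radius and clustering follows Charikar, Steinhardt and Valiant (2017).
- Section 4 draws on Taylor truncation (Barvinok, 2016), one-sided polynomial approximation (Kalai, Kanade and Mansour, 2012), and sum-of-squares models (Marteau-Ferey, Bach and Rudi, 2020).

Section 2 reviews conformal prediction. Section 3 constructs the density estimate and the first region, and Section 4 constructs the second. Section 5 gives examples and Section 6 concludes. The longer proofs are in Section 7.

## 2. Conformal prediction

Split the data into four subsamples of size $N=\lfloor n/4\rfloor$. The first three are used to build a score $\sigma:\mathbb R^d\to[0,\infty]$. Let $\sigma_{(1)}\le\dots\le\sigma_{(N)}$ be its values on the fourth, and let $\sigma_{(0)}=0$. The conformal region is
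$$\widehat C=\{y:\sigma(y)\ge\sigma_{(i_\alpha)}\},\qquad i_\alpha=\lfloor(N+1)\alpha\rfloor .$$
Write $L(t)=\{y:\sigma(y)\ge t\}$. The next lemma is a standard split-sample counterpart of the sandwiching lemma of Lei, Robins and Wasserman.

**Lemma 1.** *The region $\widehat C$ has finite sample validity. Let $0<\varepsilon\le1/2$ and $N\ge2\varepsilon^{-2}\log(2/\delta)$. With probability at least $1-\delta$, we have $P(\widehat C)\ge1-\alpha-\varepsilon$, and for all $t$:*

- *$\widehat C\subseteq L(t)$ if $P(L(t))\ge1-\alpha+\varepsilon$;*
- *$L(t)\subseteq\widehat C$ if $P(L(t))\le1-\alpha-\varepsilon$.*

If $\int\sigma\,d\mu\le1$, then $\mu(L(t))\le1/t$. So we need a density that is large at most observations.

## 3. Density estimation

We begin with a finite product space $\mathcal X=\mathcal X_1\times\dots\times\mathcal X_d$ and return to $\mathbb R^d$ in Section 3.4. Let $D=\sum_j|\mathcal X_j|$. A vector $g\in\mathbb R^D$ or $\mathbb C^D$ has blocks $g_j$ indexed by $\mathcal X_j$, and we put
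$$F_x(g)=\prod_{j=1}^d g_j(x_j).$$
Let $\mathcal U$ be the set of nonnegative vectors whose blocks have Euclidean norm one. The product distributions on $\mathcal X$ are exactly the functions $p_u(x)=F_x(u)^2$ with $u\in\mathcal U$.

### 3.1. A penalized likelihood score

Define
$$\ell_x(g)=2\sum_{j=1}^d\log g_j(x_j)+d-\|g\|^2$$
if every $g_j(x_j)$ is positive, and $\ell_x(g)=-\infty$ otherwise. This function is strongly concave, and $\ell_x(u)=\log p_u(x)$ for $u\in\mathcal U$. Given a center $m\in\mathbb R^D$ and a positive definite matrix $W$, let
$$\varphi_x(m,W)=\max_g\big\{\ell_x(g)-(g-m)^\top W^{-1}(g-m)\big\}, \tag{3.1}$$
and let $g_x(m,W)$ be the unique maximizer.

Each point $x$ thus chooses its own parameter. The next lemma shows that this freedom has a cost that does not depend on $d$ or $D$.

**Lemma 2.** $\displaystyle\sum_{x\in\mathcal X}e^{\varphi_x(m,W)}\le\det(I+W)\le e^{\operatorname{tr}W}.$

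### 3.2. Choosing the penalty

Fix points $x_1,\dots,x_N\in\mathcal X$.

> **Algorithm 1: Penalty for one center**
>
> Input: a center $m$ and an integer $\kappa\ge1$. Put $Z_1=I/D$ and $T=2\kappa^2D^2$. For $\tau=1,\dots,T$:
>
> 1. Set $W_\tau=\kappa Z_\tau+I/D$ and $\xi_{\tau i}=W_\tau^{-1}(g_{x_i}(m,W_\tau)-m)$.
> 2. Set $B_{\tau i}=\xi_{\tau i}\xi_{\tau i}^\top/(\xi_{\tau i}^\top W_\tau\xi_{\tau i})$, with $B_{\tau i}=0$ if $\xi_{\tau i}=0$. Put $\bar B_\tau=N^{-1}\sum_iB_{\tau i}$.
> 3. Let $Z_{\tau+1}$ be the Frobenius projection of $Z_\tau+\bar B_\tau/(\kappa D^2)$ onto $\{Z\succeq0:\operatorname{tr}Z=1\}$.
>
> Output: $W=T^{-1}\sum_\tau W_\tau$.

**Lemma 3.** *The output has trace $\kappa+1$. There are positive semidefinite matrices $B_1,\dots,B_N$ with $N^{-1}\sum_iB_i\preceq(2/\kappa)I$ such that, for all $u\in\mathcal U$ and all $i$,*
$$\ell_{x_i}(u)-\varphi_{x_i}(m,W)+\tfrac12\|u-g_{x_i}(m,W)\|^2\le(u-m)^\top B_i(u-m).$$

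When $\kappa$ is large, most observations therefore face a dichotomy. Either the score exceeds the log likelihood of $u$, or the maximizer is much closer to $u$ than $m$ is. In the second case it can serve as a better center.

### 3.3. Choosing the centers

Let $1/\varepsilon\ge2$ be an integer, and put
$$\theta=1/1250,\qquad\kappa=2500/\varepsilon,\qquad K=e^{2510/\varepsilon}.$$
Let $s_0$ be the least integer with $\theta2^{s_0}\ge2511/\varepsilon$, and let $S=s_0+1+\lceil\log_2d\rceil$.

To *round* a pair $(m,W)$, round the entries of $m$ down to multiples of $1/D$, round those of $W$ down to multiples of $1/D^2$, and add $2I/D$ to the resulting matrix.

> **Algorithm 2: Density estimate**
>
> Put $M_S=\{0\}$. For $s=S,S-1,\dots,0$:
>
> 1. For each $m\in M_s$, compute $W_m$ by Algorithm 1.
> 2. For each ordered pair $m,m'\in M_s$, including $m=m'$, round the midpoint $\big(\frac{m+m'}2,\frac{W_m+W_{m'}}2\big)$. Let $Q_s(x)$ be $e^{2-\theta2^s}$ times the sum of $e^{\varphi_x}$ over these rounded midpoints.
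> 3. For each $i$, choose $m\in M_s$ to maximize $\varphi_{x_i}(m,W_m)$. Let $G_i$ be the projection of $g_{x_i}(m,W_m)$ onto the ball $\{\|g\|\le\sqrt d\}$.
> 4. Put $\rho=5\sqrt{\theta2^s}$. Call $G_i$ *dense* if at least $\varepsilon N$ of $G_1,\dots,G_N$ lie within distance $2\rho$ of it. Let $M_{s-1}$ be a maximal set of dense points with pairwise distances greater than $4\rho$.
>
> If some $M_s$ is empty, set the remaining $Q_s$ to zero and the remaining $M_s$ to $\emptyset$.
>
> Output: $Q=\sum_{s\ge0}Q_s$, $\ Q'=\sum_{s>s_0}Q_s$, and $M=M_{s_0}$.

The balls of radius $2\rho$ about the chosen points are disjoint, so $|M_s|\le1/\varepsilon$. Hence the algorithm runs in time polynomial in $N$, $D$ and $1/\varepsilon$. The outputs $Q'$ and $M$ are needed only in Section 4.

**Theorem 4.** *We always have $\sum_xQ(x)\le K$ and $\sum_xQ'(x)\le\varepsilon$. Suppose that $x_1,\dots,x_N$ are independent copies of an arbitrary random element $X$ of $\mathcal X$, and that $N\ge(D/\varepsilon)^C\log(2/\delta)$. With probability at least $1-\delta$, every $u\in\mathcal U$ satisfies both of the following.*

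*(a) $P(Q(X)<p_u(X))\le3\varepsilon$.*

*(b) Either $P(Q'(X)<p_u(X))\le3\varepsilon$, or $\|u-m\|^2\le2^{s_0}$ for some $m\in M$.*

### 3.4. Conformal prediction with the estimated density

From now on take $\varepsilon=1/\lceil21/\gamma\rceil$ and $r=12d^3/\varepsilon^2$.

In each coordinate, place knots at the order statistics of the first subsample with ranks $\lceil Nl/r\rceil$, $l=1,\dots,r$. Add one more knot at distance 1 below the smallest. The knots cut the line into open *cells*. Let $\mathcal X_j$ be the set of bounded cells in coordinate $j$, so that $D\le dr$.

Call $y$ *regular* if all its coordinates lie in bounded cells, and let $x(y)\in\mathcal X$ list those cells. For other $y$, let $x(y)$ be a fixed element of $\mathcal X$. Let $\mathcal N$ be the Lebesgue null set of points with some coordinate at a knot. Write $\mu(x)$ for the volume of the product cell $x$. A function $h$ on $\mathcal X$ lifts to
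$$h^\uparrow(y)=\begin{cases}h(x(y))/\mu(x(y)),& y\text{ regular},\\ \infty,& y\in\mathcal N,\\ 0,&\text{otherwise}.\end{cases}$$
Then $\int h^\uparrow d\mu=\sum_xh(x)$.

**Lemma 5.** *If $N\ge2r^2\log(2d/\delta)$, then with probability at least $1-\delta$, for every $p\in\mathcal P$ there is a $u\in\mathcal U$ with $P\big(p_u^\uparrow(Y)<e^{-\varepsilon}p(Y)\big)\le\varepsilon$.*

Run Algorithm 2 on the images $x(Y_i)$ of the second subsample, and put $\hat q=Q^\uparrow/K$. Let $\widehat C_1$ be the conformal region with score $\hat q$.

**Theorem 6.** *The region $\widehat C_1$ has finite sample validity. It can be computed, and membership in it tested, in time polynomial in $n$, $d$ and $1/\gamma$. If $n\ge(d/\gamma)^C\log(2/\delta)$, then with probability at least $1-\delta$,*
$$P\big(\hat q(Y)<p(Y)/(eK)\big)\le4\varepsilon\quad\text{for all }p\in\mathcal P, \tag{3.2}$$
*and*
$$P(\widehat C_1)\ge1-\alpha-\gamma,\qquad\mu(\widehat C_1)\le e^{C/\gamma}\,v(1-\alpha+\gamma).$$

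*Proof.* Apply Lemma 5, Theorem 4 and Lemma 1, each with $\delta/3$. The inequality $Q^\uparrow(y)<p_u^\uparrow(y)$ can hold only at a regular point with $Q(x(y))<p_u(x(y))$. Lemma 5 and Theorem 4(a) therefore give (3.2).

If $P(p(Y)\ge t)\ge1-\alpha+\gamma$, then (3.2) gives $P(\hat q(Y)\ge t/(eK))\ge1-\alpha+\varepsilon$. By Lemma 1, $\widehat C_1\subseteq\{\hat q\ge t/(eK)\}$. This set has volume at most $eK/t$, since $\int\hat q\,d\mu\le1$. Take the infimum over $p$ and $t$. The coverage claims are those of Lemma 1. ∎

Running the procedure at level $\alpha-\gamma$ gives coverage $1-\alpha$ with high probability, which is the formulation of Gao et al. (2025a).

## 4. Removing the constant factor

Theorem 4(b) says that each product distribution is either dominated by a function of negligible mass or lies within a bounded distance of a known center. In the second case its square root is close to a polynomial of bounded degree.

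Put $R=2^{s_0+2}$, and let $L$ be the least integer with
$$4^{-L}e^{38R}\le\varepsilon^2/(2K).$$
Both $R$ and $L$ are $O(1/\varepsilon)$. For $m\in M$, let $\bar m$ be obtained by scaling each block to norm one, with any unit vector replacing a zero block. Let $V$ be the span of the functions
$$x\mapsto\prod_{j\in J}\mathbf 1(x_j=a_j)\prod_{j\notin J}\bar m_j(x_j),\qquad m\in M,\quad|J|\le L,\quad a_j\in\mathcal X_j .$$
There are at most $(D+1)^L/\varepsilon$ of these functions. Their inner products in $\ell_2(\mathcal X)$ factor over the coordinates, so we can compute an orthonormal basis of $V$. Write $\Phi(x)$ for the vector of its values at $x$. Finally, let $h_0=Q'+\varepsilon Q/K$, which has total mass at most $2\varepsilon$.

**Lemma 7.** *On the event of Theorem 4, for every $u\in\mathcal U$ there is an $f\in V$ with*
$$\sum_xf(x)^2\le(1+\varepsilon)^3,\qquad P\big(h_0(X)+f(X)^2<p_u(X)\big)\le6\varepsilon .$$

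We search for such a function by convex programming, and then turn it into a set. For regular $y$, let $z(y)\in(0,1)$ be the relative position of $y_1$ within its cell, and let $U_\omega(y)$ be $z(y)+\omega$ reduced modulo 1 to $(0,1]$. For other $y$, put $U_\omega(y)=1$.

> **Algorithm 3: Refined score**
>
> Let $P_N$ denote the average over the third subsample.
>
> 1. Among the functions $h=a\,h_0+\Phi^\top A\Phi$ with $a\ge0$ and $A\succeq0$, minimize the *cost* $2\varepsilon a+\operatorname{tr}A$ subject to $P_N\min(1,h^\uparrow)\ge1-\alpha+3\varepsilon$. Call the minimizer $\hat h$. If the program is infeasible, return $\sigma\equiv1$.
> 2. Choose $\omega\in\{0,\varepsilon,\dots,1-\varepsilon\}$ to maximize $P_N(\hat h^\uparrow\ge U_\omega)$.
>
> Output: $\sigma=\hat h^\uparrow/U_\omega$.

Step 1 is a semidefinite program. Let $\widehat C_2$ be the conformal region with this score.

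**Theorem 8.** *The region $\widehat C_2$ has finite sample validity. It can be computed, and membership in it tested, in time $\mathrm{poly}(n)\,(d/\gamma)^{C/\gamma}$. If $n\ge(d/\gamma)^{C/\gamma}\log(2/\delta)$, then with probability at least $1-\delta$,*
$$P(\widehat C_2)\ge1-\alpha-\gamma,\qquad\mu(\widehat C_2)\le v(1-\alpha+\gamma)\le b(1-\alpha+\gamma).$$

## 5. Examples

The same regions compete with other shapes.

**Corollary 9.** *(a) On the event of Theorem 6, $\mu(\widehat C_1)\le e^{C/\gamma}\mu(E)$ for every $k$ and every union $E$ of $k$ boxes with $P(E)\ge1-\alpha+k\gamma$.*

*(b) Let $E=\{y:\sum_j|(y_j-c_j)/a_j|^\nu\le1\}$, with $\nu\ge1$ and arbitrary $c_j\in\mathbb R$, $a_j>0$. Then $v(P(E))\le3\sqrt{1+d/\nu}\;\mu(E)$.*

*Proof.* (a) We may assume that the boxes are nondegenerate. The uniform density on each box is at least $1/\mu(E)$ there. Applying (3.2) $k$ times gives $P\big(\hat q(Y)\ge1/(eK\mu(E))\big)\ge1-\alpha+\varepsilon$, and Lemma 1 finishes the proof.

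(b) By translation and scaling, take $c_j=0$ and $a_j=1$. Put $z=d/\nu$, and let $p_j(y)$ be proportional to $e^{-z|y|^\nu}$ on $[-1,1]$. Then $p\in\mathcal P$, and each normalizing constant is at most $2\Gamma(1+1/\nu)z^{-1/\nu}$. Since $\mu(E)=(2\Gamma(1+1/\nu))^d/\Gamma(1+z)$, on $E$ we have
$$p\ge\frac{(z/e)^z}{\Gamma(1+z)\,\mu(E)}.$$
Stirling's formula gives $\Gamma(1+z)\le3\sqrt{1+z}\,(z/e)^z$. ∎

The estimate also competes with latent class models in log loss. The algorithm of Feldman, O'Donnell and Servedio (2008) learns such models to any accuracy, but it assumes that the model is correct and takes time exponential in the number of classes. The next result makes no such assumption, at the price of an additive error.

**Corollary 10.** *From $\mathrm{poly}(D)\log(2/\delta)$ draws of an arbitrary $X\in\mathcal X$, one can compute in polynomial time a function $q>0$ of total mass at most one with the following property. With probability at least $1-\delta$, for every $k$ and every mixture $p$ of $k$ product distributions,*
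$$\mathbb E\log\frac{p(X)}{q(X)}\le Ck\log(2+\log|\mathcal X|).$$

*Proof.* Let $i_0=\lceil\log_2(2+\log|\mathcal X|)\rceil$. For $i=1,\dots,i_0$, apply Theorem 4 with $\varepsilon=2^{-i}$ and confidence parameter $\delta/i_0$, obtaining $Q^{(i)}$ and $K_i$. Put
$$q=\frac1{2|\mathcal X|}+\sum_i2^{-i-1}\,\frac{Q^{(i)}}{K_i}.$$
For a product distribution $p_u$, the variable $\Lambda=\log(p_u(X)/q(X))$ is at most $2^{i_0}$. It also satisfies $P(\Lambda>2511\cdot2^i)\le3\cdot2^{-i}$ for each $i\le i_0$. Hence $\mathbb E\Lambda_+\le Ci_0$. A mixture is bounded by the largest of its components, so the claim follows by summing over them. ∎

## 6. Conclusion

A conformal region built from a density estimate can match the best box in polynomial time, with no assumption on the distribution. The estimate need not be consistent. It only has to dominate the competing densities at most points.

Our exponents and constants are large, and we do not propose the algorithms for practical use in their present form. We do not know whether the factor $e^{C/\gamma}$ in Theorem 6 or the exponent $C/\gamma$ in Theorem 8 is optimal. The method also depends on the coordinate system, and it gives no guarantee against boxes of unknown orientation.

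## 7. Proofs

We use two standard facts (see Dudley, 1999). First, if $f$ ranges over a $k$-dimensional vector space of functions and $f_0$ is fixed, then the sets $\{f>f_0\}$ have VC dimension at most $k$, and so do the sets $\{f\ge f_0\}$. Second, over a class of VC dimension $k$, empirical probabilities from $N$ draws have uniform error at most $C\sqrt{(k+\log(2/\delta))/N}$ with probability at least $1-\delta$.

We also use the inequality of Massart (1990): an empirical distribution function has uniform error at most $\eta$ with probability at least $1-2e^{-2N\eta^2}$.

### 7.1. Proof of Lemma 1

Given $\sigma$, the $N$ calibration scores and $\sigma(Y_{n+1})$ are exchangeable. If $Y_{n+1}\notin\widehat C$, then at most $i_\alpha$ of these $N+1$ scores are less than or equal to $\sigma(Y_{n+1})$. At most $i_\alpha$ entries of any list have this property. So the probability of the event is at most $i_\alpha/(N+1)\le\alpha$.

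By Massart's inequality, with probability at least $1-\delta$ the fraction of calibration scores below $t$ is within $\varepsilon/2$ of $P(\sigma(Y)<t)$ for all $t$. Note that $N\varepsilon/2\ge1$.

If $P(L(t))\ge1-\alpha+\varepsilon$, then at most $N\alpha-1<i_\alpha$ scores are below $t$, so $\sigma_{(i_\alpha)}\ge t$. If $P(L(t))\le1-\alpha-\varepsilon$, then at least $N\alpha+1\ge i_\alpha$ scores are below $t$, so $\sigma_{(i_\alpha)}<t$. Finally, at most $N\alpha$ scores are below $\sigma_{(i_\alpha)}$, which gives $P(\widehat C)\ge1-\alpha-\varepsilon/2$. ∎

### 7.2. Proof of Lemma 2

For $z\in\mathbb C^D$, put
$$\Psi(z)=\|z\|^2+(z-m)^*W^{-1}(z-m),\qquad\Sigma=(I+W^{-1})^{-1}.$$
Fix $x$ and let $g=g_x(m,W)$, so that $e^{\varphi_x(m,W)}=e^d|F_x(g)|^2e^{-\Psi(g)}$. With $c=g+W^{-1}(g-m)$, we have
$$\Psi(g+\zeta)=\Psi(g)+2\operatorname{Re}(c^\top\zeta)+\zeta^*\Sigma^{-1}\zeta .$$

The function $H(\zeta)=F_x(g+\zeta)e^{-c^\top\zeta}$ is entire and grows at most exponentially. Let $\zeta$ be a complex Gaussian vector with density $\pi^{-D}(\det\Sigma)^{-1}e^{-\zeta^*\Sigma^{-1}\zeta}$. Its law is invariant under multiplication by complex scalars of modulus one. The mean value property therefore gives $\mathbb EH(\zeta)=H(0)$, and so $|H(0)|^2\le\mathbb E|H(\zeta)|^2$. Multiplying by $e^{d-\Psi(g)}$ yields
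$$e^{\varphi_x(m,W)}\le\frac{1}{\pi^D\det\Sigma}\int_{\mathbb C^D}|F_x(z)|^2e^{d-\|z\|^2}\,e^{-(z-m)^*W^{-1}(z-m)}\,dz .$$

Now sum over $x$. Since $te^{1-t}\le1$ for $t\ge0$,
$$\sum_x|F_x(z)|^2e^{d-\|z\|^2}=\prod_j\|z_j\|^2e^{1-\|z_j\|^2}\le1 .$$
The remaining Gaussian integral equals $\pi^D\det W$. The total is thus at most $\det W/\det\Sigma=\det(I+W)$. ∎

### 7.3. Proof of Lemma 3

**Preliminaries.** The map $(g,W)\mapsto g^\top W^{-1}g$ is jointly convex. Hence the objective in (3.1), plus $\|g\|^2$, is jointly concave in $(g,m,W)$.

Take finitely many pairs $(m_\tau,W_\tau)$ with maximizers $g_\tau$, and denote their averages by $m^\circ$, $W^\circ$ and $g^\circ$. Apply Jensen's inequality at $(g^\circ,m^\circ,W^\circ)$, and then strong concavity about the maximizer $g_x(m^\circ,W^\circ)$. This gives
$$\varphi_x(m^\circ,W^\circ)\ge\operatorname{avg}\varphi_x(m_\tau,W_\tau)+\operatorname{avg}\|g_\tau-g^\circ\|^2+\|g_x(m^\circ,W^\circ)-g^\circ\|^2. \tag{7.1}$$

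**The pointwise inequality.** Fix $i$ and omit it from the notation. Let $g_\tau=g_x(m,W_\tau)$, $a_\tau=\xi_\tau^\top W_\tau\xi_\tau$ and $\Delta=u-m$. By the definition of $g_\tau$,
$$\nabla\ell_x(g_\tau)=2\xi_\tau,\qquad\ell_x(g_\tau)=\varphi_x(m,W_\tau)+a_\tau,\qquad\xi_\tau^\top(g_\tau-m)=a_\tau .$$
Strong concavity gives $\ell_x(u)\le\ell_x(g_\tau)+2\xi_\tau^\top(u-g_\tau)-\|u-g_\tau\|^2$. Therefore
$$\ell_x(u)-\varphi_x(m,W_\tau)+\|u-g_\tau\|^2\le2\xi_\tau^\top\Delta-a_\tau\le\Delta^\top B_{\tau i}\Delta . \tag{7.2}$$

Put $B_i=T^{-1}\sum_\tau B_{\tau i}$. Average (7.2) over $\tau$ and use (7.1) to obtain
$$\ell_x(u)-\varphi_x(m,W)+\|u-g^\circ\|^2+\|g^\circ-g_x(m,W)\|^2\le\Delta^\top B_i\Delta .$$
The two squared norms sum to at least $\frac12\|u-g_x(m,W)\|^2$.

**The spectral bound.** By construction $\langle\bar B_\tau,W_\tau\rangle\le1$, so $\langle\bar B_\tau,Z_\tau\rangle\le1/\kappa$. Since $W_\tau\succeq I/D$, we also have $\|\bar B_\tau\|_F\le\operatorname{tr}\bar B_\tau\le D$.

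Let $\eta=1/(\kappa D^2)$, and let $Z\succeq0$ have trace one. Projection onto a convex set does not increase distances, so
$$\|Z_{\tau+1}-Z\|_F^2\le\|Z_\tau-Z\|_F^2+2\eta\langle\bar B_\tau,Z_\tau-Z\rangle+\eta^2D^2 .$$
Sum over $\tau$ and use $\|Z_1-Z\|_F^2\le2$. We get
$$\frac1T\sum_\tau\langle\bar B_\tau,Z\rangle\le\frac1\kappa+\frac1{\eta T}+\frac{\eta D^2}2=\frac2\kappa .$$
Taking $Z$ of rank one shows that $N^{-1}\sum_iB_i\preceq(2/\kappa)I$. Each $W_\tau$ has trace $\kappa+1$, and hence so does $W$. ∎

### 7.4. Proof of Theorem 4

**Rounding.** If $(m,W)$ is rounded to $(\tilde m,\tilde W)$, then
$$\|m-\tilde m\|^2\le1/D,\qquad\tilde W\succeq W+I/D,\qquad\operatorname{tr}\tilde W\le\operatorname{tr}W+2 .$$
The map $(g,W)\mapsto g^\top W^{-1}g$ is convex and homogeneous of degree one, so it is subadditive. Thus
$$(g-\tilde m)^\top\tilde W^{-1}(g-\tilde m)\le(g-m)^\top W^{-1}(g-m)+D\|m-\tilde m\|^2 .$$
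It follows that rounding lowers $\varphi_x$ by at most 1.

**Total mass.** Lemma 2 and $|M_s|\le1/\varepsilon$ give
$$\sum_xQ_s(x)\le\varepsilon^{-2}e^{\kappa+5-\theta2^s}.$$
Since $\sum_{s\ge0}e^{-\theta2^s}\le12$, the mass of $Q$ is at most $12\varepsilon^{-2}e^{\kappa+5}\le K$. For $s>s_0$ we have $2^s\ge2^{s_0}+2^{s-1}$. So the mass of $Q'$ is at most $Ke^{-\theta2^{s_0}}\le e^{-1/\varepsilon}\le\varepsilon$.

**One level.** Fix $u\in\mathcal U$, and suppose that some $m\in M_s$ has $\|u-m\|^2\le2^s$. We claim that at least one of the following holds.

- (i) $Q_s(x_i)\ge p_u(x_i)$ for all but $2\varepsilon N$ indices $i$.
- (ii) $s\ge1$, and some center in $M_{s-1}$ is within squared distance $2^{s-1}$ of $u$.

Write $\lambda=\theta2^s$. Call $i$ *good* if
$$\ell_{x_i}(u)-\varphi_{x_i}(m,W_m)+\tfrac12\|u-g_{x_i}(m,W_m)\|^2\le\lambda. \tag{7.3}$$
Since $2/\kappa=\theta\varepsilon$, Lemma 3 and Markov's inequality show that all but $\varepsilon N$ indices are good.

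Let $\psi_i$ be the largest value of $\varphi_{x_i}$ over the unrounded midpoints at level $s$. Then $\psi_i\ge\varphi_{x_i}(m,W_m)$ and $Q_s(x_i)\ge e^{1-\lambda+\psi_i}$. If $s=0$, every good index has $Q_0(x_i)\ge e^{1-2\theta}p_u(x_i)\ge p_u(x_i)$, and (i) holds.

Now let $s\ge1$, and suppose that (i) fails. Then at least $\varepsilon N$ good indices satisfy
$$\psi_i<\ell_{x_i}(u)+\lambda. \tag{7.4}$$
Take one of them. Let $m'$ be the center chosen for it in step 3, and put $g=g_{x_i}(m,W_m)$ and $g'=g_{x_i}(m',W_{m'})$. From (7.3) and (7.4), $\frac12\|u-g\|^2\le2\lambda$. By (7.1), the choice of $m'$, and (7.3),
$$\psi_i\ge\varphi_{x_i}(m,W_m)+\tfrac14\|g-g'\|^2\ge\ell_{x_i}(u)-\lambda+\tfrac14\|g-g'\|^2 .$$
With (7.4), this gives $\|g-g'\|^2\le8\lambda$. Since $\|u\|=\sqrt d$, the projection in step 3 does not move $g'$ away from $u$. Hence
$$\|G_i-u\|\le(2+2\sqrt2)\sqrt\lambda\le\rho .$$

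So at least $\varepsilon N$ of the points $G_i$ lie within $\rho$ of $u$, and each of them is dense. By maximality, some center in $M_{s-1}$ is within $5\rho$ of $u$. As $(5\rho)^2=625\,\theta2^s=2^{s-1}$, statement (ii) holds.

**All levels.** The hypothesis of the claim holds at level $S$, because $\|u\|^2=d\le2^S$. Descending through the levels, we must meet (i) at some level. If this first happens above $s_0$, then $Q'(x_i)\ge p_u(x_i)$ for all but $2\varepsilon N$ indices. Otherwise some center in $M_{s_0}$ is within squared distance $2^{s_0}$ of $u$. This proves (a) and (b) for the empirical distribution, with $2\varepsilon$ in place of $3\varepsilon$.

**From the sample to the population.** Each of $Q$ and $Q'$ is determined by at most $(S+1)/\varepsilon^2$ rounded pairs and their levels. The centers have norm at most $\sqrt d$, and the matrices have trace at most $\kappa+3$. So $Q$ and $Q'$ belong to a fixed family of at most $\exp((D/\varepsilon)^C)$ strictly positive functions.

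Fix a member $\tilde Q$ of this family. Replacing the zero entries of $u$ by small enough positive numbers does not change the set $\{\tilde Q<p_u\}$. This set therefore has the form $\{x:\sum_jc_j(x_j)>\log\tilde Q(x)\}$ with $c\in\mathbb R^D$. Such sets have VC dimension at most $D$. A union bound over the family shows that, for the stated $N$, all empirical probabilities of these sets are within $\varepsilon$ of the true ones with probability at least $1-\delta$. ∎

**Remark.** Suppose that maximizers and projections are computed with a small inverse polynomial error. Then (7.2) holds for the computed vectors $\xi_{\tau i}$ up to a small additive error, and the spectral bound applies to whichever vectors are used. The errors are absorbed by the gaps $2+2\sqrt2<5$ and $1-2\theta>0$. Validity is unaffected, since Lemma 1 allows any score.

### 7.5. Proof of Lemma 5

Every cell has empirical probability at most $1/r$. By Massart's inequality, with probability at least $1-\delta$ every cell in every coordinate has marginal probability at most $2/r$. Work on this event, and fix $p\in\mathcal P$.

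Call a cell in coordinate $j$ *rough* in any of three cases:

- it is unbounded;
- it meets both $\{p_j>0\}$ and its complement;
- $p_j$ is positive on it and $\log p_j$ oscillates there by more than $\varepsilon/d$.

The set $\{p_j>0\}$ is an interval, on which $\log p_j$ has total variation at most $2d$. So there are at most $4+2d^2/\varepsilon\le6d^2/\varepsilon$ rough cells in each coordinate. The probability that some coordinate of $Y$ falls in a rough cell is at most $12d^3/(\varepsilon r)=\varepsilon$.

For a bounded cell $a$, let $\pi_j(a)=\int_ap_j$. Choose $u\in\mathcal U$ with $u_j(a)^2\ge\pi_j(a)$ for all $j$ and $a$. This is possible because $\sum_a\pi_j(a)\le1$.

If $y\notin\mathcal N$ and no coordinate of $y$ is in a rough cell, then $y$ is regular. For the cell $a$ containing $y_j$, we have $\pi_j(a)\ge e^{-\varepsilon/d}p_j(y_j)|a|$. Multiplying over $j$ gives $p_u^\uparrow(y)\ge e^{-\varepsilon}p(y)$. On $\mathcal N$ this inequality is trivial. ∎

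### 7.6. Proof of Lemma 7

**A scalar inequality.** Let $a,b$ be real, and put $c^\pm=a^2\pm4ab+36b^2\ge0$. Let $\lambda\in\mathbb C$ have $|\lambda|\le2$, and put $\lambda_0=\operatorname{Re}\lambda$ and $w=(2+\lambda_0)/4\in[0,1]$. We claim that
$$|a+\lambda b|^2\le(c^+)^w(c^-)^{1-w}. \tag{7.5}$$

We may assume $(a,b)\ne(0,0)$, so that $c^\pm>0$. Write $c=a^2+36b^2$. A weighted geometric mean is at least the corresponding harmonic mean, so the right side of (7.5) is at least
$$\frac{c^2-16a^2b^2}{c-2\lambda_0ab}=c+2\lambda_0ab-\frac{(16-4\lambda_0^2)a^2b^2}{c-2\lambda_0ab}.$$
The denominator is positive and at least $a^2/2$, so the last fraction is at most $32b^2$. What remains is at least $a^2+2\lambda_0ab+4b^2\ge|a+\lambda b|^2$. This proves (7.5).

**Truncation.** If the first alternative of Theorem 4(b) holds, take $f=0$. Otherwise choose $m\in M$ with $\|u-m\|^2\le2^{s_0}$, and put $\Delta=u-\bar m$. Normalizing a block at most doubles its distance from a unit vector, so $\|\Delta\|^2\le R$.

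Define $c_j^\pm=\bar m_j^2\pm4\bar m_j\Delta_j+36\Delta_j^2$ entrywise. Since $u_j$ and $\bar m_j$ are unit vectors, $\langle\bar m_j,\Delta_j\rangle=-\|\Delta_j\|^2/2$. The entries of $c_j^\pm$ therefore sum to a number between $1$ and $1+38\|\Delta_j\|^2$. Normalize these vectors to obtain product distributions $p^+$ and $p^-$.

The weight $w$ in (7.5) is the same for every coordinate. Multiplying over $j$ gives
$$\sup_{|\lambda|\le2}|F_x(\bar m+\lambda\Delta)|^2\le e^{38R}\max\{p^+(x),p^-(x)\}.$$
Let $\tilde f(x)$ be the sum of the coefficients of $\lambda^0,\dots,\lambda^L$ in the polynomial $F_x(\bar m+\lambda\Delta)$. Expanding the product shows that $\tilde f\in V$. Put $e(x)=F_x(u)-\tilde f(x)$. By Cauchy's estimate and $\sum_{l>L}2^{-l}=2^{-L}$,
$$e(x)^2\le4^{-L}e^{38R}\max\{p^+(x),p^-(x)\}\le\frac{\varepsilon^2}{2K}\max\{p^+(x),p^-(x)\}.$$
In particular $\sum_xe(x)^2\le\varepsilon^2$, and so $\sum_x\tilde f(x)^2\le(1+\varepsilon)^2$.

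Apply Theorem 4(a) to $p^+$ and $p^-$. Outside a set of probability $6\varepsilon$, we have $\max\{p^+,p^-\}\le Q$, and hence
$$p_u\le(1+\varepsilon)\tilde f^2+(1+1/\varepsilon)e^2\le(1+\varepsilon)\tilde f^2+\varepsilon Q/K .$$
Take $f=\sqrt{1+\varepsilon}\,\tilde f$. ∎

### 7.7. Proof of Theorem 8

Validity follows from Lemma 1. The running time follows from $\dim V\le(d/\gamma)^{C/\gamma}$.

Condition on the first two subsamples. The functions $h$ in Algorithm 3 lie in a vector space of dimension at most $(\dim V)^2+1$. Consider the sets $\{h^\uparrow\ge c\}$ for $0<c\le1$, and, for each $\omega$, the sets $\{h^\uparrow\ge U_\omega\}$. Each of these $1+1/\varepsilon$ classes has VC dimension at most $(\dim V)^2+2$.

For the stated $n$, with probability at least $1-\delta/4$, the measures $P_N$ and $P$ differ by at most $\varepsilon$ on all these sets. Integrating over $c$ shows that they also differ by at most $\varepsilon$ on the functions $\min(1,h^\uparrow)$. Intersect this event with those of Lemma 1, Theorem 4 and Lemma 5, each taken with $\delta/4$.

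**The program has a cheap solution.** Let $p\in\mathcal P$ and $t>0$ satisfy $P(p(Y)\ge t)\ge1-\alpha+\gamma$. If there is no such pair, the volume bound is trivial. Take $u$ from Lemma 5 and $f$ from Lemma 7, and put
$$h=\frac{h_0+f^2}{(1+9\varepsilon)\,t}.$$
This function has the form allowed in Algorithm 3. Its cost is at most $1/t$, because $2\varepsilon+(1+\varepsilon)^3\le1+9\varepsilon$.

Outside a set of probability $7\varepsilon$,
$$h^\uparrow\ge\frac{e^{-\varepsilon}p}{(1+9\varepsilon)t}\ge(1-10\varepsilon)\frac pt .$$
Therefore
$$P_N\min(1,h^\uparrow)\ge P(p(Y)\ge t)-18\varepsilon\ge1-\alpha+3\varepsilon .$$
So $h$ is feasible. The total mass of $\hat h$ is at most its cost, which is at most $1/t$.

**The level set.** For regular $y$, the $1/\varepsilon$ values $U_\omega(y)$ are spaced $\varepsilon$ apart in $(0,1]$. Hence the fraction of shifts with $\hat h^\uparrow(y)\ge U_\omega(y)$ is at least $\min(1,\hat h^\uparrow(y))-\varepsilon$. The same is trivially true for other $y$. The chosen shift thus has $P_N(\sigma\ge1)\ge1-\alpha+2\varepsilon$, and so $P(\sigma(Y)\ge1)\ge1-\alpha+\varepsilon$. By Lemma 1, $\widehat C_2\subseteq\{\sigma\ge1\}$.

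Within each product cell, $U_\omega$ is uniformly distributed with respect to $\mu$. Consequently
$$\mu(\widehat C_2)\le\sum_x\mu(x)\min\Big\{1,\frac{\hat h(x)}{\mu(x)}\Big\}\le\sum_x\hat h(x)\le\frac1t .$$
Taking the infimum over $p$ and $t$ gives the volume bound. The coverage bound is that of Lemma 1. ∎

## References

- Anari, N., Gurvits, L., Oveis Gharan, S. and Saberi, A. (2017). Simply exponential approximation of the permanent of positive semidefinite matrices. *FOCS*.
- Bargmann, V. (1961). On a Hilbert space of analytic functions and an associated integral transform, Part I. *Comm. Pure Appl. Math.* 14.
- Barvinok, A. (2016). *Combinatorics and Complexity of Partition Functions*. Springer.
- Charikar, M., Steinhardt, J. and Valiant, G. (2017). Learning from untrusted data. *STOC*.
- Di Bucchianico, A., Einmahl, J. H. J. and Mushkudiani, N. A. (2001). Smallest nonparametric tolerance regions. *Ann. Statist.* 29.
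- Dudley, R. M. (1999). *Uniform Central Limit Theorems*. Cambridge University Press.
- Feldman, J., O'Donnell, R. and Servedio, R. A. (2008). Learning mixtures of product distributions over discrete domains. *SIAM J. Comput.* 37.
- Gao, C., Shan, L., Srinivas, V. and Vijayaraghavan, A. (2025a). Computing high-dimensional confidence sets for arbitrary distributions. arXiv:2504.02723.
- Gao, C., Shan, L., Srinivas, V. and Vijayaraghavan, A. (2025b). Learning confidence ellipsoids and applications to robust subspace recovery. arXiv:2512.16875.
- Hopkins, S. B., Li, J. and Zhang, F. (2020). Robust and heavy-tailed mean estimation made simple, via regret minimization. *NeurIPS*.
- Kalai, A. T., Kanade, V. and Mansour, Y. (2012). Reliable agnostic learning. *J. Comput. System Sci.* 78.
- Lei, J., Robins, J. and Wasserman, L. (2011). Efficient nonparametric conformal prediction regions. arXiv:1111.1418.
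- Marteau-Ferey, U., Bach, F. and Rudi, A. (2020). Non-parametric models for non-negative functions. *NeurIPS*.
- Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* 18.
- Mourtada, J. (2023). Universal coding, intrinsic volumes, and metric complexity. arXiv:2303.07279.
- Ohn, I. (2026). Coverage and shape of conformal highest-density sets: A minimax theory. arXiv:2611.11909.
- Papadopoulos, H., Proedrou, K., Vovk, V. and Gammerman, A. (2002). Inductive confidence machines for regression. *ECML*.
- Scott, C. and Nowak, R. (2006). Learning minimum volume sets. *J. Mach. Learn. Res.* 7.
- Shtarkov, Y. M. (1987). Universal sequential coding of single messages. *Probl. Inf. Transm.* 23.
- Tyler, D. E. (1987). A distribution-free M-estimator of multivariate scatter. *Ann. Statist.* 15.
- Vovk, V., Gammerman, A. and Shafer, G. (2005). *Algorithmic Learning in a Random World*. Springer.
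- Wald, A. (1943). An extension of Wilks' method for setting tolerance limits. *Ann. Math. Statist.* 14.
- Zinkevich, M. (2003). Online convex programming and generalized infinitesimal gradient ascent. *ICML*.
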